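\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{standing}{Standing hypotheses}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\s}{{\rm s}}
\newcommand{\un}{{\rm u}}
\newcommand{\cu}{{\rm cu}}
\newcommand{\w}{{\rm w}}
\newcommand{\Ws}{W^{\rm s}_{\rm loc}}
\newcommand{\Wu}{W^{\rm u}_{\rm loc}}
\newcommand{\dimB}{\dim_{\rm B}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Hyperbolic graphs without pinching]{Hyperbolic graphs without pinching:\\ a short proof of the box dimension formula}
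\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\'iaz, Gelfert, Gr\"oger, and J\"ager found the critical regularity and the box dimension of the invariant graph of a partially hyperbolic skew product over a surface diffeomorphism. Their base is an Anosov map, a one-dimensional attractor, or a Cantor set carrying a fibered blender. We give a short common proof of their three theorems, built from one recursion for the increments of the graph and one measure on the base. The proof needs neither their pinching hypothesis nor $C^2$ smoothness, and it determines the packing numbers of a fractal graph up to a bounded factor.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the regularity and the box dimension of the invariant graph of a skew product
\[
	T(\xi,x)=(\tau(\xi),T_\xi(x)),
\]
where $\tau$ is hyperbolic on a subset $\Xi$ of a surface and the maps $T_\xi$ expand the real line more weakly than $\tau$ expands its unstable curves.

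There are two reasons to look at such graphs. They generalize the graphs of Weierstrass functions, and they are among the few nonconformal hyperbolic sets whose dimension can be computed. D\'iaz, Gelfert, Gr\"oger, and J\"ager~\cite{DGGJ} showed, in three situations, that a graph which is not Lipschitz has box dimension $d^\s+d$. Here $d^\s$ is the stable dimension of $\Xi$ and $d$ solves a pressure equation.

Their proof has three main stages. It compares the graph with the strong unstable manifolds of $T$. It then finds the dimension of unstable slices by a multifractal analysis of pairs of Lyapunov exponents. Finally, it assembles the slices using the regularity of the holonomies of $T$, which is obtained from a pinching condition. We give a proof that uses none of these tools.

\subsection{Previous results on basic sets and invariant graphs}

Let $\tau$ be a $C^{1+\alpha}$ diffeomorphism of a Riemannian surface $M$. Let $\Xi\subset M$ be a \emph{basic set}, by which we mean a compact, locally maximal, topologically mixing hyperbolic set. Write $F^\s\oplus F^\un$ for its splitting, $P$ for the topological pressure of $\tau|_\Xi$, and
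\[
	\varphi^\s(\xi)=\log\lVert d\tau|_{F^\s_\xi}\rVert,\qquad
	\varphi^\un(\xi)=-\log\lVert d\tau|_{F^\un_\xi}\rVert .
\]
Define $d^\s$ and $d^\un$ by $P(d^\s\varphi^\s)=P(d^\un\varphi^\un)=0$.

\begin{theorem}[\cite{MM,Tak,PV}]\label{t.surface}
The intersections of $\Xi$ with its local stable and unstable manifolds have box dimensions $d^\s$ and $d^\un$, respectively, and $\dimB\Xi=d^\s+d^\un$.
\end{theorem}

We use this classical result only for Lipschitz graphs and to see that $d^\s=1$ for an Anosov map.

For invariant graphs, Kaplan, Mallet-Paret, and Yorke~\cite{KMY} treated affine fiber maps over toral automorphisms. Bedford~\cite{Bed} obtained the pressure formula over expanding one-dimensional maps; see~\cite{Ota,WW} for later work in that setting. The alternative between Lipschitz continuity and a maximal H\"older exponent is due to Hadjiloucas, Nicol, and Walkden~\cite{HNW}. Xu and Zhang~\cite{XZ} proved a related alternative over partially hyperbolic bases, with a lower bound for the dimension.

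\subsection{Setting}

Let $T$ be a $C^{1+\alpha}$ skew product diffeomorphism of $M\times\bR$ over $\tau$, and suppose that
\[
	\lambda:=\inf_{(\xi,x)\in\Xi\times\bR}|T_\xi'(x)|>1 .
\]
By the contraction principle, there is a unique continuous $\Phi\colon\Xi\to\bR$ with $T_\xi(\Phi(\xi))=\Phi(\tau\xi)$. We write $\Phi$ for its graph as well. The following assumptions are those of~\cite{DGGJ}.

\begin{standing}
There are constants $0<\mu_\s\le\mu_\w<1<\lambda_\w\le\lambda_\s<\kappa_\w\le\kappa_\s$ such that, on $\Xi$,
\[
	\mu_\s\le\lVert d\tau|_{F^\s_\xi}\rVert\le\mu_\w,\qquad
	\lambda_\w\le|T_\xi'(\Phi(\xi))|\le\lambda_\s,\qquad
	\kappa_\w\le\lVert d\tau|_{F^\un_\xi}\rVert\le\kappa_\s .
\]
\end{standing}

They are in force throughout. Put $\varphi^\cu(\xi)=-\log|T_\xi'(\Phi(\xi))|$, and define $\gamma_0$ and $d$ by
\[
	\gamma_0=\frac{\log\lambda_\s}{\log\kappa_\w}\in(0,1),\qquad
	P\big(\varphi^\cu+(d-1)\varphi^\un\big)=0 .
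\]
The equation for $d$ has exactly one solution because $\varphi^\un\le-\log\kappa_\w<0$.

Let $\rho$ be the distance on $M$, and give $M\times\bR$ the maximum metric. A set is \emph{$r$-separated} if its distinct points are more than $r$ apart. Let $N(r)$ be the largest size of an $r$-separated subset of the graph, so that $\dimB\Phi=\lim_{r\to0}\log N(r)/|\log r|$ when the limit exists. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the points, the times, and the small scale $r$ under discussion. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Anosov base}

\begin{maintheorem}\label{t.A}
Suppose that $\tau$ is Anosov and $\Xi=M$. Then exactly one of the following holds.
\begin{itemize}
\item $\Phi$ is Lipschitz and $\dimB\Phi=2$.
\item For every $\gamma>\gamma_0$, the function $\Phi$ is $\gamma$-H\"older at no point. Moreover $N(r)\asymp r^{-(1+d)}$, so $\dimB\Phi=1+d$.
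\end{itemize}
\end{maintheorem}

\subsection{One-dimensional attractors in the base}

A one-dimensional attractor is an attracting basic set which is locally the product of a Cantor set and an interval. Like every hyperbolic attractor, it contains the unstable manifolds of its points.

\begin{maintheorem}\label{t.B}
Suppose that $\Xi$ is a one-dimensional attractor. Then exactly one of the following holds.
\begin{itemize}
\item $\Phi$ is Lipschitz and $\dimB\Phi=d^\s+1$.
\item For every $\gamma>\gamma_0$, the function $\Phi$ is $\gamma$-H\"older at no point. Moreover $N(r)\asymp r^{-(d^\s+d)}$, so $\dimB\Phi=d^\s+d$.
\end{itemize}
\end{maintheorem}

\subsection{Cantor sets in the base}

Over a Cantor set the values of $\Phi$ may leave large gaps, and the formula can fail \cite[Section~3.2]{DGGJ}. The hypothesis that excludes this is recalled in Section~\ref{s.blender}.

\begin{maintheorem}\label{t.C}
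Suppose that $\Xi$ is a Cantor set and that $\Phi$ is a fibered blender with the germ property. Then, for every $\gamma>\gamma_0$, the function $\Phi$ is $\gamma$-H\"older at no point. Moreover $N(r)\asymp r^{-(d^\s+d)}$, so $\dimB\Phi=d^\s+d$.
\end{maintheorem}

\begin{remark}
These statements contain the three main theorems of~\cite{DGGJ}. That paper also assumes that $T$ is $C^2$ and that $\kappa_\s\mu_\w\le\lambda_\w$, and it finds the exponent of $N(r)$ but not its order of magnitude.
\end{remark}

\subsection{Main ideas and organization}

We count directly over round balls in the base. Section~\ref{s.prelim} attaches a height $h(\xi,r)$ to the ball of radius $r$ about $\xi$. Sections~\ref{s.reg} and~\ref{s.blender} show that a fractal graph needs about $h(\xi,r)/r$ boxes over this ball. Section~\ref{s.measure} constructs a finite measure which gives the ball mass about $r^{d^\s+d}\cdot h(\xi,r)/r$. In Section~\ref{s.proof} we sum over an $r$-net, and the theorems follow.

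Several ingredients have precedents. The two-sided estimate for heights goes back to Bedford~\cite{Bed} and also appears in~\cite{DGGJ}; we obtain it by pulling back a single steep chord. Summing heights against a Gibbs state is how Otani~\cite{Ota} proves the upper bound over a one-dimensional base. Products of two different Gibbs states are a standard tool for conformal hyperbolic sets \cite[Section~22]{Pes}, and we handle them through two-sided Bowen balls, as in~\cite{Cli}. The new step is to put the fiber potential into such a product and to count on the whole base at once. No slices then have to be assembled, which is why pinching is not needed.

\section{Preliminaries on the base dynamics}\label{s.prelim}

\subsection{Local manifolds and Gibbs states}

All balls are closed and taken in $\Xi$. With $S_n\psi=\sum_{k=0}^{n-1}\psi\circ\tau^k$, put
\[
	w_n(\xi)=e^{S_n\varphi^\un(\xi)},\qquad
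	v_n(\xi)=e^{S_n\varphi^\s(\tau^{-n}\xi)},\qquad
	h_n(\xi)=e^{S_n\varphi^\cu(\xi)},
\]
and denote the forward and backward Bowen balls by
\[
	B_n^\pm(\xi,\varepsilon)=\{\eta\in\Xi\colon\rho(\tau^{\pm k}\xi,\tau^{\pm k}\eta)\le\varepsilon\text{ for }0\le k\le n\}.
\]

Fix a small $\ell>0$, and let $\Ws(\xi)$ and $\Wu(\xi)$ be the stable and unstable arcs of radius $\ell$ about $\xi\in\Xi$. On these arcs, length is comparable to $\rho$. The map $\tau$ shortens subarcs of the former, and $\tau^{-1}$ shortens subarcs of the latter. The potentials $\varphi^\s$ and $\varphi^\un$ are H\"older. We use four further textbook facts about $\tau|_\Xi$; see~\cite{Bow75,KH}, and for the last one~\cite{Bow74} or \cite[Section~20.3]{KH}.

\begin{itemize}
\item[(H1)] \emph{Local product structure.} There are $C_0\ge1$ and $0<\varepsilon_0\le\ell/C_0$ with the following property. If $\xi,\eta\in\Xi$ and $\rho(\xi,\eta)\le\varepsilon_0$, then $\Ws(\xi)\cap\Wu(\eta)$ is a single point $[\xi,\eta]\in\Xi$. It depends continuously on $(\xi,\eta)$, and the stable and unstable arcs joining it to $\xi$ and $\eta$ have length at most $C_0\rho(\xi,\eta)$. Also $\tau[\xi,\eta]=[\tau\xi,\tau\eta]$ when both brackets are defined.
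\item[(H2)] \emph{Bounded distortion.} The map $\tau^{-n}$ multiplies the length of any subarc of $\Wu(\tau^n\xi)$ by a factor $\asymp w_n(\xi)$. The map $\tau^n$ multiplies the length of any subarc of $\Ws(\tau^{-n}\xi)$ by a factor $\asymp v_n(\xi)$.
\item[(H3)] \emph{Bowen property.} If $\psi\colon\Xi\to\bR$ is H\"older, then $e^{S_n\psi(\eta)}\asymp e^{S_n\psi(\xi)}$ for $\eta\in B_n^+(\xi,\ell)$.
\item[(H4)] \emph{Gibbs property.} If $\psi$ is H\"older and $P(\psi)=0$, there is an invariant probability measure on $\Xi$, the Gibbs state of $\psi$, which gives $B_n^+(\xi,\varepsilon)$ mass $\asymp e^{S_n\psi(\xi)}$ for each fixed $\varepsilon\in(0,2\ell]$.
\end{itemize}

\subsection{Round balls and their heights}

For $0<r<1$, let $n=n(\xi,r)$ and $m=m(\xi,r)$ be the least positive integers with $w_n(\xi)\le r$ and $v_m(\xi)\le r$. Then $w_n(\xi)\asymp v_m(\xi)\asymp r$. Define
\[
	h(\xi,r)=h_n(\xi),\qquad
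	Q(\xi,r)=B_n^+(\xi,\varepsilon_0)\cap B_m^-(\xi,\varepsilon_0).
\]
Multiplying $r$ by a fixed $a>0$ changes $n$ by a bounded amount. Moreover $r<w_{n-1}(\xi)\le\kappa_\w^{1-n}$ and $h_n(\xi)\ge\lambda_\s^{-n}$. Hence
\begin{equation}\label{e.h}
	h(\xi,ar)\asymp h(\xi,r)\qquad\text{and}\qquad h(\xi,r)\gtrsim r^{\gamma_0}\ge r .
\end{equation}

\begin{lemma}\label{l.round}
There is $C_1$ such that $B(\xi,r/C_1)\subset Q(\xi,r)\subset B(\xi,C_1r)$. If $\eta\in Q(\xi,r)$, then $\omega=[\eta,\xi]$ satisfies $\tau^n\omega\in\Wu(\tau^n\xi)$ and $\rho(\omega,\eta)\lesssim r$.
\end{lemma}

\begin{proof}
Let $\rho(\xi,\eta)\le r/C_1$ with $C_1$ large. The point $[\eta,\xi]$ is joined to $\eta$ by a stable arc and to $\xi$ by an unstable arc, both of length at most $C_0r/C_1$. Up to time $n$ their images have length at most $\varepsilon_0/2$: the first arc shrinks, and for the second we use (H2) and $w_n(\xi)\asymp r$. So $\eta\in B_n^+(\xi,\varepsilon_0)$. Reversing time gives $\eta\in B_m^-(\xi,\varepsilon_0)$.

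Conversely, let $\eta\in Q(\xi,r)$. Then $\tau^k\omega=[\tau^k\eta,\tau^k\xi]$ for $-m\le k\le n$. Thus $\tau^n\omega\in\Wu(\tau^n\xi)$ and $\tau^{-m}\omega\in\Ws(\tau^{-m}\eta)$. By (H2) and (H3), we get $\rho(\xi,\omega)\lesssim w_n(\xi)\le r$ and $\rho(\omega,\eta)\lesssim v_m(\eta)\asymp v_m(\xi)\le r$.
\end{proof}

\section{Critical regularity}\label{s.reg}

\subsection{A recursion for the increments}

Given $\xi,\eta\in\Xi$, write
\[
	\Delta_k=\Phi(\tau^k\eta)-\Phi(\tau^k\xi),\qquad\rho_k=\rho(\tau^k\xi,\tau^k\eta).
\]
Invariance of $\Phi$ and the mean value theorem give
\begin{equation}\label{e.rec}
	\Delta_{k+1}=a_k\Delta_k+b_k,\qquad a_k=T'_{\tau^k\xi}(y_k),\qquad|b_k|\lesssim\rho_k .
\end{equation}
Here $y_k$ lies between $\Phi(\tau^k\xi)$ and $\Phi(\tau^k\eta)$, and $b_k$ is the difference of the values of $T_{\tau^k\eta}$ and $T_{\tau^k\xi}$ at $\Phi(\tau^k\eta)$.

\begin{lemma}\label{l.holder}
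The functions $\Phi$ and $\varphi^\cu$ are H\"older. If $\eta\in\Xi\cap\Ws(\xi)$, then $|\Delta_0|\lesssim\rho_0$.
\end{lemma}

\begin{proof}
Since $|a_k|\ge\lambda$ and $\Phi$ is bounded, \eqref{e.rec} gives $|\Delta_0|\lesssim\sum_{k\ge0}\lambda^{-k}\rho_k$. On a local stable manifold $\rho_k\lesssim\rho_0$, which proves the second claim. In general, let $\Lambda$ be a Lipschitz constant of $\tau|_\Xi$, and choose $\beta\in(0,1)$ with $\Lambda^\beta<\lambda$. Then $\rho_k\lesssim\rho_k^\beta\le\Lambda^{k\beta}\rho_0^\beta$, so $|\Delta_0|\lesssim\rho_0^\beta$.
\end{proof}

The function $\log|T'_\xi(x)|$ is H\"older on compact subsets of $\Xi\times\bR$. Summing a geometric series shows that, for fixed $\theta\in(0,1)$ and any numbers $x_k$,
\begin{equation}\label{e.dist}
	|x_k-\Phi(\tau^k\xi)|\lesssim\theta^{n-k}\ \ (0\le k<n)
	\quad\Longrightarrow\quad
	\prod_{k=0}^{n-1}|T'_{\tau^k\xi}(x_k)|\asymp\frac1{h_n(\xi)} .
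\end{equation}

\begin{lemma}\label{l.chord}
There is $K>0$ such that, whenever $\xi,\eta\in\Xi$ and $\tau^n\eta\in\Wu(\tau^n\xi)$,
\[
	h_n(\xi)\big(|\Delta_n|-K\rho_n\big)\lesssim|\Delta_0|\lesssim h_n(\xi).
\]
\end{lemma}

\begin{proof}
By (H2), $\rho_k\lesssim\kappa_\w^{k-n}\rho_n$ for $k\le n$. As $\Phi$ is H\"older, the points $y_k$ satisfy the hypothesis of~\eqref{e.dist}. Hence, for $0\le j\le n$,
\[
	|a_j\cdots a_{n-1}|\asymp1/h_{n-j}(\tau^j\xi)\le\lambda_\s^{n-j}.
\]
Iterating~\eqref{e.rec}, we find
\[
	|\Delta_n-a_0\cdots a_{n-1}\Delta_0|
	\le\sum_{k=0}^{n-1}|a_{k+1}\cdots a_{n-1}b_k|
	\lesssim\rho_n\sum_{k=0}^{n-1}\Big(\frac{\lambda_\s}{\kappa_\w}\Big)^{n-k}.
\]
Since $\lambda_\s<\kappa_\w$, the left side is at most $K\rho_n$ for some constant $K$. Both inequalities follow, because $|a_0\cdots a_{n-1}|\asymp1/h_n(\xi)$ and $\Delta_n$ and $\rho_n$ are bounded.
\end{proof}

\begin{lemma}\label{l.osc}
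We have $\diam\Phi(B(\xi,r))\lesssim h(\xi,r)$.
\end{lemma}

\begin{proof}
Let $\eta\in Q(\xi,r)$ and $\omega=[\eta,\xi]$. Lemmas~\ref{l.round}, \ref{l.holder}, and~\ref{l.chord} give $|\Phi(\eta)-\Phi(\omega)|\lesssim r$ and $|\Phi(\omega)-\Phi(\xi)|\lesssim h(\xi,r)$. Now use $B(\xi,r)\subset Q(\xi,C_1r)$ and~\eqref{e.h}.
\end{proof}

\subsection{Lipschitz or thick}

The next property says that, at resolution $r$, the values of $\Phi$ fill a definite part of the range allowed by Lemma~\ref{l.osc}.

\begin{definition}\label{d.thick}
The graph is \emph{thick} if there is $C\ge1$ such that, for all $\xi\in\Xi$ and all small $r$, the $Cr$-neighborhood of the set $\Phi(B(\xi,Cr))\subset\bR$ contains an interval of length $h(\xi,r)/C$.
\end{definition}

\begin{lemma}\label{l.nowhere}
If $\Phi$ is thick and $\gamma>\gamma_0$, then $\Phi$ is $\gamma$-H\"older at no point.
\end{lemma}

\begin{proof}
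If $\Phi$ were $\gamma$-H\"older at $\xi$, thickness and~\eqref{e.h} would give $r^{\gamma_0}\lesssim h(\xi,r)\lesssim r^\gamma+r$. This fails for small $r$.
\end{proof}

\begin{proposition}\label{p.dichotomy}
If $\Xi$ contains the unstable manifolds of its points, then $\Phi$ is Lipschitz or thick.
\end{proposition}

\begin{proof}
Let $K$ be as in Lemma~\ref{l.chord}. Call a pair $(p,q)$ \emph{steep} if $q\in\Wu(p)$, $\rho(p,q)<\varepsilon_0$, and $|\Phi(p)-\Phi(q)|>K\rho(p,q)$. Suppose that no pair is steep. Joining nearby points $\xi$ and $\eta$ through $[\eta,\xi]$, we see from (H1) and Lemma~\ref{l.holder} that $\Phi$ is Lipschitz.

Suppose instead that $(p_0,q_0)$ is steep. The point $[q_0,p]\in\Wu(p)$ is continuous in $p$ and equals $q_0$ at $p=p_0$. So there are $t,c>0$ such that
\begin{equation}\label{e.steep}
	|\Phi(p)-\Phi(q)|-K\rho(p,q)\ge c\qquad\text{for }p\in B(p_0,2t)\text{ and }q=[q_0,p].
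\end{equation}

There is $j$ such that $\tau^j\Wu(\zeta)$ meets $B(p_0,2t)$ for every $\zeta\in\Xi$. To see this, cover $\Xi$ by finitely many nonempty relatively open sets of diameter at most $\varepsilon_0$. By mixing, for all large $j$ each of them contains a point $\zeta'$ with $\tau^j\zeta'\in B(p_0,t)$. If $\zeta$ lies in the same set, then $[\zeta',\zeta]\in\Wu(\zeta)$, and its $j$th image is at distance $\lesssim\mu_\w^j$ from $\tau^j\zeta'$. Fix $j$ so large that this distance is at most $t$.

Now take $\xi\in\Xi$, a small $r$, and $n=n(\xi,r)$. Choose $p\in B(p_0,2t)\cap\tau^j\Wu(\tau^n\xi)$, let $q=[q_0,p]$, and put $\xi'=\tau^{-n-j}p$ and $\eta'=\tau^{-n-j}q$. Then $\xi'\in B_n^+(\xi,\ell)$. Since $j$ is fixed, (H3) gives $w_{n+j}(\xi')\asymp r$ and $h_{n+j}(\xi')\asymp h(\xi,r)$. By (H2), the points $\xi,\xi',\eta'$ lie on one unstable arc of length $\lesssim r$. By Lemma~\ref{l.chord} and~\eqref{e.steep},
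\[
	|\Phi(\xi')-\Phi(\eta')|\gtrsim h(\xi,r).
\]
The arc lies in $\Xi$, so on it $\Phi$ takes every value between $\Phi(\xi')$ and $\Phi(\eta')$. Thus $\Phi$ is thick.
\end{proof}

\section{Fibered blenders}\label{s.blender}

We recall from \cite[Sections~6.1 and~6.2]{DGGJ} only those parts of the definitions that we use.

A fibered blender comes with an isolating neighborhood $U\times I$ of $\Phi$, where $I$ is a bounded interval and $\Xi=\bigcap_{k\in\bZ}\tau^k(U)$. It also comes with a family $\cD$ of \emph{plaques}. Each plaque is a finite disjoint union of compact $C^1$ arcs tangent to a strong unstable cone field. Such a cone field stays away from the fiber direction, so these arcs have uniformly bounded slope over the base. The axioms FB1 and FB3 of~\cite{DGGJ} include the following.
\begin{itemize}
\item[(B1)] If $(\eta,y)$ lies in a plaque, then $y\in I$ and $\tau^{-k}\eta\in U$ for all $k\ge0$.
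\item[(B2)] The image under $T$ of a plaque contains a plaque.
\end{itemize}

The germ property refers to a Markov partition of $\Xi$. Let $R^\un(\xi,n)$ be the smallest unstable arc containing the unstable cylinder of level $n$ at $\xi$. For some $j$ depending only on the partition, $\tau^{n-j}R^\un(\xi,n)\subset\Wu(\tau^{n-j}\xi)$ when $n\ge j$. So by (H2) this arc has length $\lesssim w_n(\xi)$, which is all we need to know about the partition.

The \emph{germ property} provides $\delta>0$ and, for all $\xi$ and $n$, a compact interval $J$ and connected subsets $\hat D_z$ of plaques, $z\in J$, such that:
\begin{itemize}
\item[(G1)] $(\xi,z)\in\hat D_z\subset R^\un(\xi,n)\times I$ and $T^n(\hat D_z)\in\cD$;
\item[(G2)] each component of the intersection of $T^n\big(\bigcup_{z\in J}\hat D_z\big)$ with a fiber has length at least $\delta$.
\end{itemize}

\begin{proposition}\label{p.blender}
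A fibered blender with the germ property is thick.
\end{proposition}

\begin{proof}
First, every plaque $D$ meets the graph, by the usual argument for blenders (compare~\cite{BBD,DGGJ}). Indeed, (B2) gives plaques $D_k$ with $D\supset T^{-1}D_1\supset T^{-2}D_2\supset\cdots$. Let $(\eta,y)$ belong to all these compact sets. By (B1), the full orbit of $\eta$ stays in $U$, so $\eta\in\Xi$. The forward orbit of $(\eta,y)$ is bounded and the fibers are expanded, so $y=\Phi(\eta)$.

Now take $\xi\in\Xi$, a small $r$, and $n=n(\xi,r)$, and let $J$ and $\hat D_z$ be as above. By (G1) and the invariance of the graph, each $\hat D_z$ contains a point $(\eta,\Phi(\eta))$. It also contains $(\xi,z)$, and it has bounded slope over an arc of length $\lesssim r$. Hence $\rho(\xi,\eta)\lesssim r$ and $|z-\Phi(\eta)|\lesssim r$. So $J$ lies in the $Cr$-neighborhood of $\Phi(B(\xi,Cr))$ for a constant $C$.

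It remains to show that $|J|\gtrsim h_n(\xi)$. Write $T^k_\xi=T_{\tau^{k-1}\xi}\circ\dots\circ T_\xi$. Having bounded slope over an arc, $\hat D_z$ meets the fiber over $\xi$ only at $(\xi,z)$. Thus (G2) gives $|T_\xi^n(J)|\ge\delta$. For $z\in J$ we have $T_\xi^n(z)\in I$ by (G1) and (B1), so
\[
	|T_\xi^k(z)-\Phi(\tau^k\xi)|\lesssim\lambda^{k-n}\qquad(0\le k\le n).
\]
By~\eqref{e.dist}, $|(T_\xi^n)'|\asymp1/h_n(\xi)$ on $J$. Therefore $|J|\gtrsim\delta\,h_n(\xi)$.
\end{proof}

\section{Some thermodynamics on round balls}\label{s.measure}

The pressure equations enter only through the next proposition.

\begin{proposition}\label{p.measure}
There is a finite Borel measure $\nu$ on $\Xi$ such that, for all $\xi\in\Xi$ and all small $r$,
\[
	\nu(B(\xi,r))\asymp r^{d^\s+d-1}\,h(\xi,r).
\]
\end{proposition}

\begin{proof}
The potentials $\varphi^\cu+(d-1)\varphi^\un$ and $d^\s\varphi^\s$ are H\"older and have pressure zero. Let $\nu^+$ and $\nu^-$ be their respective Gibbs states. Let $n=n(\xi,r)$ and $m=m(\xi,r)$, and note that $B_m^-(\xi,\varepsilon)=\tau^mB_m^+(\tau^{-m}\xi,\varepsilon)$. By (H4), for each fixed $\varepsilon\le2\ell$, the set $A_\varepsilon=B_n^+(\xi,\varepsilon)\times B_m^-(\xi,\varepsilon)$ satisfies
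\[
	(\nu^+\times\nu^-)(A_\varepsilon)\asymp h_n(\xi)\,w_n(\xi)^{d-1}\,v_m(\xi)^{d^\s}\asymp r^{d^\s+d-1}\,h(\xi,r).
\]

Restrict $\nu^+\times\nu^-$ to the pairs $(\eta,\zeta)$ with $\rho(\eta,\zeta)\le\varepsilon_0$, and let $\nu$ be its image under $(\eta,\zeta)\mapsto[\eta,\zeta]$. The point $[\eta,\zeta]$ follows the forward orbit of $\eta$, and the backward orbit of $\zeta$, within distance $C_0\rho(\eta,\zeta)$. By the triangle inequality, the preimage of $Q(\xi,r)$ under this map contains $A_{\varepsilon_0/(3C_0)}$ and is contained in $A_{(1+C_0)\varepsilon_0}$. Hence
\[
	\nu(Q(\xi,r))\asymp r^{d^\s+d-1}\,h(\xi,r).
\]
Finally, $Q(\xi,r/C_1)\subset B(\xi,r)\subset Q(\xi,C_1r)$ by Lemma~\ref{l.round}, and~\eqref{e.h} completes the proof.
\end{proof}

\section{Counting and proof of the main theorems}\label{s.proof}

\begin{proposition}\label{p.count}
For every basic set $\Xi$ we have $N(r)\lesssim r^{-(d^\s+d)}$. If $\Phi$ is thick, then $N(r)\asymp r^{-(d^\s+d)}$.
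\end{proposition}

\begin{proof}
Fix $a>0$, and let $E$ be a maximal $ar$-separated subset of $\Xi$. The balls of radius $ar$ about the points of $E$ cover $\Xi$, and those of radius $ar/2$ are disjoint. As $0<\nu(\Xi)<\infty$, Proposition~\ref{p.measure} and~\eqref{e.h} give
\begin{equation}\label{e.sum}
	\sum_{\xi\in E}\frac{h(\xi,r)}{r}\asymp r^{-(d^\s+d)} .
\end{equation}

For the upper bound take $a=1/2$, and consider an $r$-separated subset of the graph. Any two of its points over the same ball $B(\xi,r/2)$ have fiber coordinates more than $r$ apart. By Lemma~\ref{l.osc} and~\eqref{e.h}, the number of its points over this ball is $\lesssim h(\xi,r)/r$. Now sum over $\xi\in E$ using~\eqref{e.sum}.

For the lower bound take $a=3C$, with $C$ as in Definition~\ref{d.thick}. For each $\xi\in E$ choose a maximal $r$-separated subset of $\Phi(B(\xi,Cr))$. The intervals of radius $(C+1)r$ about its points cover an interval of length $h(\xi,r)/C$, so it has $\gtrsim h(\xi,r)/r$ points. Lift each of them to a point of the graph over $B(\xi,Cr)$. These balls are more than $r$ apart, so all the lifted points together form an $r$-separated set. By~\eqref{e.sum}, their number is $\gtrsim r^{-(d^\s+d)}$.
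\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.A}, \ref{t.B}, and~\ref{t.C}]
In Theorems~\ref{t.A} and~\ref{t.B} the unstable manifolds lie in $\Xi$, so $\Phi$ is Lipschitz or thick by Proposition~\ref{p.dichotomy}. Theorem~\ref{t.surface} gives $d^\un=1$ in both cases, and $d^\s=1$ in the Anosov case. A Lipschitz graph is a bi-Lipschitz image of $\Xi$, so its box dimension is $d^\s+1$. In Theorem~\ref{t.C} the graph is thick by Proposition~\ref{p.blender}.

If $\Phi$ is thick, Lemma~\ref{l.nowhere} shows that it is $\gamma$-H\"older at no point for $\gamma>\gamma_0$; in particular it is not Lipschitz. Proposition~\ref{p.count} then gives $N(r)\asymp r^{-(d^\s+d)}$, and so $\dimB\Phi=d^\s+d$.
\end{proof}

\end{document}
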